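\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\guts}{\operatorname{guts}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title{Clasps, volume and Jones coefficients of adequate knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what the two ends of the colored Jones polynomials of an adequate knot say about its volume. For every $d$ we construct hyperbolic adequate knots of arbitrarily large volume whose $N$-colored Jones polynomials share their first $d(N-1)$ and last $d(N-1)$ coefficients, for all $N$ at once.

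It follows that the upper bound in the volumish theorem of Dasbach and Lin does not extend from alternating to adequate knots. It cannot be repaired by using any fixed number of outer coefficients, or the whole head and tail. The knots are closed positive braids, and their volumes grow linearly with the crossing number.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the volume of a hyperbolic adequate knot is not bounded above in terms of the coefficients near the two ends of its colored Jones polynomials. In particular, the ``volumish theorem'' of Dasbach and Lin \cite{DL} for alternating knots fails for adequate knots, although it holds for several large families of them. Our results go beyond counterexamples of Stoimenow \cite{St} and of Futer, Kalfagianni and Purcell \cite{Farey}, which concern the second and penultimate coefficients.

For a knot $K\subset S^3$, let $J^N_K(t)$ be the $N$-colored Jones polynomial, normalized to be $1$ on the unknot. The Jones polynomial is
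\[ J^2_K(t)=\alpha t^{u}+\beta t^{u-1}+\dots+\beta' t^{l+1}+\alpha' t^{l},\qquad \alpha\alpha'\neq 0. \]
By the \emph{first} or \emph{last} $s$ \emph{coefficients} of a Laurent polynomial we mean those of the $s$ consecutive powers that begin at its highest or lowest degree, zeros included. If $K$ is adequate then, up to sign, the first and last coefficients of $J^N_K$ stabilize as $N\to\infty$. The limits are two power series, the \emph{head} and the \emph{tail} of $K$ \cite{Ar,DL2}.

Dasbach and Lin proved that $|\beta|+|\beta'|$ bounds the volume of a hyperbolic alternating knot linearly from both sides. They also found experimental evidence for such a relation among non-alternating knots. Two-sided bounds were then obtained for highly twisted adequate links \cite{Filling}, for sums of alternating tangles \cite{Conway}, and for further families \cite{Guts,Gi}. Stoimenow \cite[Example 7.4]{St} observed that the upper bound fails for adequate links if the number of components may grow, and he left open the case of knots. To our knowledge it has remained unknown whether the volume of an adequate knot is bounded by any function of $\beta$ and $\beta'$, or of the head and tail.

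Our main result answers this. Here $v_8=3.6638\ldots$ denotes the volume of the regular ideal octahedron.

\begin{thm}\label{thm:main}
For every integer $d\geq1$ there is a sequence of hyperbolic adequate knots $K_n$, $n\geq 10$, all closures of positive braids, with the following properties.
\begin{enumerate}
\item $\vol(S^3\setminus K_n)\geq 4v_8\,n$.
\item For each $N\geq2$, the first $d(N-1)$ and the last $d(N-1)$ coefficients of $J^N_{K_n}(t)$ do not depend on $n$.
\end{enumerate}
\end{thm}

Taking $N=2$, or letting $N\to\infty$, we obtain the following.

\begin{cor}\label{cor:main}
No function of a fixed number of first and last coefficients of the Jones polynomial is an upper bound for the volume of hyperbolic adequate knots. Neither is any function of the head and the tail.
\end{cor}

The simplest case of the construction shows that the volume can be comparable to the crossing number $c(K)$ while $\beta$ and $\beta'$ stay small.

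\begin{thm}\label{thm:explicit}
For every $n\geq2$ there is a hyperbolic adequate knot $K$ with
\[ c(K)=14n+78,\qquad |\beta|+|\beta'|=14,\qquad \vol(S^3\setminus K)\geq 4v_8\,n . \]
\end{thm}

Futer, Kalfagianni and Purcell \cite{Farey} proved that no function of $\beta$ and $\beta'$ alone gives two-sided linear bounds on the volume of all hyperbolic knots. Their proof compares closed $3$-braids with Montesinos knots. They also introduced a function $\zeta$ of $\alpha,\beta,\beta',\alpha'$ that estimates the volume in every family then understood, and they left open whether other coefficients could serve in general. Corollary~\ref{cor:main} excludes $\zeta$ and every other function of boundedly many outer coefficients, already among adequate knots.

Our use of guts alongside state graphs follows work of Bavier and Kalfagianni \cite{BK} on links that alternate on a surface. They compute the second coefficient of a bracket polynomial from a reduced state graph, and they identify it with the Euler characteristic of guts. The two agree because the $2$-edge loops that cancel in the state sum are exactly those that span $I$-bundles. In $S^3$, however, every $2$-edge loop cancels. We construct diagrams with many clasps, each of which is a $2$-edge loop in both state graphs and so is invisible to $\beta$ and $\beta'$. Each clasp nevertheless contributes to the guts of a family of meridional planar surfaces, and hence to the volume, by the theorem of Agol, Storm and Thurston \cite{AST}.

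Stoimenow's links are also built from clasps, but there the clasps close up into new components. The first new point here is to string them along a single knot. The second is that a cabled clasp remains invisible to high order, which we reduce to the Durfee square identity. For this we approximate positive braids by Jones--Wenzl projectors, an idea due to Rozansky \cite{Ro}, and we let projectors absorb crossings, as Armond does in \cite{Ar}.

The Coarse Volume Conjecture \cite[Question 10.13]{Guts} asks for some function of the coefficients of the colored Jones polynomials that predicts the volume up to linear error. Theorem~\ref{thm:main} does not contradict it. It shows that such a function must look further than any fixed multiple of $N$ from the ends of $J^N_K$.

In Section 2 we recall adequate diagrams and construct knots $K_{n,k}$ depending on two parameters. In Section 3 we prove that their outer coefficients do not depend on $n$ (Theorem~\ref{thm:coeffs}). In Section 4 we show that they are hyperbolic and estimate their volumes (Theorem~\ref{thm:volume}), and we deduce Theorems~\ref{thm:main} and~\ref{thm:explicit}.

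\section{Adequate diagrams and closed braids}

\subsection{Brackets and state graphs}
Diagrams are drawn on $S^2$. In the Kauffman bracket $\langle D\rangle$, the $A$ and $B$ resolutions of a crossing have weights $A$ and $A^{-1}$, each circle has the value $\delta=-A^2-A^{-2}$, and the empty diagram has the value $1$. For a positive braid generator, the $A$ resolution is the one that follows the braid.

The \emph{state graph} $G_A$ has a vertex for each circle of the all-$A$ state and an edge for each crossing. Let $v_A$ be its number of vertices. The \emph{reduced graph} $G'_A$ keeps one edge from each set of edges with the same endpoints. Define $G_B$, $v_B$ and $G_B'$ in the same way. The diagram is \emph{adequate} if neither state graph has a $1$-edge loop.

Let $D$ be an adequate diagram of a knot $K$, with $c$ crossings and writhe $w$. Then $c=c(K)$ \cite{Th}. The blackboard $m$-cable $D^m$ is adequate, and the extreme terms of $\langle D^m\rangle$ are
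\begin{equation}\label{eq:extreme}
(-1)^{mv_A}A^{m^2c+2mv_A}\qquad\text{and}\qquad(-1)^{mv_B}A^{-m^2c-2mv_B};
\end{equation}
see \cite[Chapter 5]{Li}. By \cite{DL2,St}, the second and penultimate coefficients satisfy
\begin{equation}\label{eq:beta}
|\beta|+|\beta'|=b_1(G'_A)+b_1(G'_B),
\end{equation}
where $b_1$ is the first Betti number.

Define polynomials by $S_0=1$, $S_1=z$ and $S_{m+1}=zS_m-S_{m-1}$, and put $\Delta_m=S_m(\delta)$. Then, with $t=A^{-4}$,
\begin{equation}\label{eq:jones}
J_K^{m+1}(t)=\big((-1)^mA^{m^2+2m}\big)^{-w}\,\langle S_m(D)\rangle/\Delta_m ,
\end{equation}
where $z^j$ stands for the cable $D^j$.

\subsection{A family of positive braids}
Fix $n\geq2$ and put $\ell=2n+3$. Let
\[ (a_1,\dots,a_{10})=(2,1,2,1,1,2,1,2,1,1). \]
In the braid group on $\ell$ strands, let $C_j$ be the product of the commuting elements $\sigma_i^{a_j}$ with $1\leq i\leq\ell-1$ and $i\equiv j\pmod 2$, except that the squares $\sigma_1^2$ and $\sigma_{\ell-1}^2$ are omitted.

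\begin{defn}
The diagram $D_n$ is the closure of $C_1C_2\cdots C_{10}$.
\end{defn}

We draw $D_n$ with the strands of the braid running along circles of latitude, numbered from south to north. We say that the factor $\sigma_i^{a_j}$ of $C_j$ lies in \emph{row} $i$ and \emph{column} $j$. Write $x$ for a single crossing and $y$ for a \emph{clasp} $\sigma_i^2$. The rows look as follows, with the clasps missing from rows $1$ and $\ell-1$.
\[
\begin{array}{r|cccccccccc}
\text{column}&1&2&3&4&5&6&7&8&9&10\\ \hline
\text{even row}&&x&&x&&y&&y&&x\\
\text{odd row}&y&&y&&x&&x&&x&
\end{array}
\]

We will also read $D_n$ from south to north. For $j\in\mathbb Z/10$, think of the arcs between columns $j-1$ and $j$ as pieces of a vertical \emph{line} $j$. A factor in column $j$ is then a tangle inserted between lines $j$ and $j+1$, which we denote by $x_j$ or $y_j$. With words read from south to north,
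\begin{equation}\label{eq:layers}
D_n=\mu\,b\,(Yb)^n\,\mu,\qquad b=x_5x_7x_9\,x_2x_4x_{10},\qquad Y=y_6y_8\,y_1y_3 .
\end{equation}
Here $\mu$ is the crossingless matching
\[ \{1,2\},\quad\{3,4\},\quad\{5,10\},\quad\{6,7\},\quad\{8,9\}, \]
placed in each polar disk. Indeed, at the south pole the three crossings of row $1$ cut the first strand into the last three arcs of $\mu$, and the two omitted clasps leave the first two. The north pole is similar, with all labels shifted by $5$; this shift preserves $\mu$.

\begin{lem}\label{lem:base}
$D_n$ is an adequate diagram of a knot. The graph $G'_A$ is a path. The graph $G'_B$ consists of two triangles with a common vertex and $4n$ pendant edges.
\end{lem}

\begin{proof}
Let $O$ and $E$ be the products of the transpositions $(i,i+1)$ with $i$ odd and with $i$ even, respectively. Squares do not affect the permutation of the braid, so this permutation is $EEOOOE=OE$. A product in which each adjacent transposition occurs once is an $\ell$-cycle. Hence the closure is a knot.

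The circles of the all-$A$ state are the $\ell$ circles of latitude, and each crossing joins two consecutive ones.

The $B$ resolution turns $x_j$ into two vertical lines. It turns $y_j$ into two vertical lines with a small circle between them. So the all-$B$ state has five long circles, one for each arc of $\mu$, and $4n$ small circles. The crossings $x_2,x_4,x_{10}$ join the long circles $\{1,2\},\{3,4\},\{5,10\}$ in a triangle, and $x_5,x_7,x_9$ do the same for $\{5,10\},\{6,7\},\{8,9\}$. For $j=1,3,6,8$, lines $j$ and $j+1$ lie on the same long circle. Thus the two edges at a small circle have the same endpoints, and they reduce to one pendant edge. Neither state graph has a $1$-edge loop.
\end{proof}

\subsection{Cabling and twisting}
Fix $k\geq1$. The cable $D_n^k$ is a closed positive braid on $\ell$ \emph{bundles} of $k$ strands. Each crossing of $D_n$ has become a \emph{block crossing}, made of $k^2$ crossings.

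\begin{defn}
The diagram $D_{n,k}$ is obtained from $D_n^k$ by changing the twelve block crossings that come from the first and the last copy of $b$ in \eqref{eq:layers}. In these blocks, each braid generator $\sigma$ is replaced by $\sigma^7$, with $k-1$ exceptions where it is replaced by $\sigma^6$. The exceptions lie in the block $x_5$ of row $1$. They are the crossings of the $i$-th strand of the first bundle with the $(i+1)$-st strand of the second, for $1\leq i<k$.
\end{defn}

We write $\hat b$ for either altered copy of $b$, and we keep the symbols $\mu$, $b$, $Y$ for their cables. Thus
\begin{equation}\label{eq:layers2}
D_{n,k}=\mu\,\hat b\,(Yb)^{n-1}\,Y\,\hat b\,\mu .
\end{equation}

\begin{prop}\label{prop:knots}
$D_{n,k}$ is an adequate, closed positive braid diagram of a knot $K_{n,k}$. Increasing $n$ by one increases $c$, $v_A$ and $v_B$ by $14k^2$, $2k$ and $4k$, respectively. For $k=1$ we have $c=14n+78$, $b_1(G'_A)=0$ and $b_1(G'_B)=14$.
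\end{prop}

\begin{proof}
The cable has $k$ components, and the $i$-th is formed by the $i$-th strands of all the bundles. Replacing $\sigma$ by $\sigma^7$ does not change the permutation. Replacing $\sigma$ by $\sigma^6$ at a crossing of two different components merges them. So the $k-1$ exceptions merge all the components.

The cable is adequate by Lemma~\ref{lem:base}. Replacing $\sigma$ by a positive power adds parallel edges to $G_A$ and subdivides an edge of $G_B$, so it preserves adequacy. Increasing $n$ inserts one copy of $Yb$, which gives the stated increments.

Let $k=1$. The diagram $D_n$ has $14n+6$ crossings, and the twisting adds $72$. The graph $G'_A$ is still a path. Since $n\geq2$, an unaltered $b$ remains. Hence $G'_B$ is the graph of Lemma~\ref{lem:base} with twelve paths of length seven attached at their ends, and its first Betti number is $14$.
\end{proof}

\section{Clasps and Kauffman brackets}

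In this section we prove the following.

\begin{thm}\label{thm:coeffs}
Let $k,m\geq1$. For $n\geq10$, the first $\lceil km/2\rceil$ and the last $\lceil km/2\rceil$ coefficients of $J^{m+1}_{K_{n,k}}$ do not depend on $n$.
\end{thm}

We first estimate the effect of a block crossing and of a cabled clasp. We then treat the two ends of the polynomial in separate lemmas. Throughout, $r=km$. The standard facts used about Temperley--Lieb algebras, twist eigenvalues and theta graphs can be found in \cite{KL} and \cite[Chapters 13--14]{Li}.

\subsection{Normalized skein elements}
At the \emph{$A$-end} we put $\e=A^{-2}$ and call the $A$ resolution \emph{preferred}. At the \emph{$B$-end} we put $\e=A^{2}$ and prefer the $B$ resolution. In both cases let $q=\e^2$, so that $\delta=-\e-\e^{-1}$. We treat $\e$ as a small positive real number. The symbol $O(\cdot)$ refers to $\e\to0$ with all diagrams fixed.

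Let $T$ be a tangle diagram and $s$ a state of $T$. Let $|s|$ be the number of non-preferred resolutions in $s$, let $o(s)$ be its number of closed circles, and let $\nu(s)$ be the crossingless tangle formed by its arcs. Write $o_0$ for the number of closed circles in the preferred state. The \emph{normalized class} of $T$ is
\begin{equation}\label{eq:norm}
[T]=(-\e)^{o_0}\sum_s \e^{|s|}\,\delta^{o(s)}\,\nu(s).
\end{equation}
It is the skein class of $T$ times a signed power of $A$. The term of $s$ is $O(\e^{|s|+o_0-o(s)})$. Changing one resolution changes $o(s)$ by at most one, so $[T]=O(1)$. Normalized classes multiply under gluing, with an extra factor $-\e$ for each new circle of the preferred state. For an adequate link diagram, $[T]$ is a polynomial in $q$ with constant term $1$.

Let $W$ be the real vector space spanned by the crossingless matchings of $2p$ points on the boundary of a disk. Put $(\nu,\nu')=\delta^{o-p}$, where $o$ is the number of circles obtained by gluing $\nu$ to $\nu'$. The Gram matrix is $I+O(\e)$, so this form is an inner product for small $\e$. The Temperley--Lieb algebra $\TL_w$ acts on any $w$ consecutive points, and its generators $e_i$ are self-adjoint. For $x\in\TL_w$, we write $x=O(\e^a)$ if its operator norm on each such $W$ is $O(\e^a)$.

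A normalized crossing whose preferred resolution is the identity equals $1+\e e_i$. It is self-adjoint with eigenvalues $1$ and $-q$, so its norm is at most $1$. The Jones--Wenzl projector $P_w$ is an orthogonal projection, and it absorbs such crossings:
\[ (1+\e e_i)P_w=P_w(1+\e e_i)=P_w . \]

\subsection{Block crossings and clasps}

\begin{lem}\label{lem:block}
Divide $wr$ strands into $w$ bundles of $r$ strands. Let $R_i$ be the normalized block crossing of bundles $i$ and $i+1$, with preferred resolution the identity. Any product in which each of $R_1,\dots,R_{w-1}$ occurs once equals $P_{wr}+O(\e^r)$.
\end{lem}

\begin{proof}
First let $R$ be the normalized block crossing of a bundle of $a\geq r$ strands with a bundle of $r$ strands. Let $\tau_p$ be the normalized full twist on $p$ strands. On the summand where these strands fuse to the color $c$, it acts by $\e^{(p(p+2)-c(c+2))/2}$. We have $R^*R=\tau_{a+r}(\tau_a\otimes\tau_r)^{-1}$, up to the order of the two tensor factors.

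Consider the summand where the two bundles have colors $a'\leq a$ and $r'\leq r$ and fuse to the color $c\leq a'+r'$. There $R^*R$ acts by $\e^{\kappa}$, where
\[ 2\kappa=2ar+a'(a'+2)+r'(r'+2)-c(c+2)\ \geq\ 2(ar-a'r'). \]
If $(a',r')\neq(a,r)$, then $a'\leq a-2$ or $r'\leq r-2$, so $\kappa\geq2r$. If $(a',r')=(a,r)$ and $c\leq a+r-2$, then $\kappa\geq2(a+r)$. The only other summand is the image of $P_{a+r}$, where $R$ is the identity. Therefore $R=P_{a+r}+O(\e^r)$.

Now we use induction on $w$. Since $R_{w-1}$ commutes with every factor except $R_{w-2}$, the given product is $UR_{w-1}$ or $R_{w-1}U$, where $U$ is a product of $R_1,\dots,R_{w-2}$. Taking adjoints, we may assume that it is the former. Up to $O(\e^r)$ it then equals
\[ P_{(w-1)r}R_{w-1}=P_{(w-1)r}R_1R_2\cdots R_{w-1}. \]
The braid $R_1\cdots R_{w-1}$ is the block crossing of one bundle with all the others. By the first part it equals $P_{wr}+O(\e^r)$, and the lemma follows.
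\end{proof}

Next consider two adjacent bundles of $r$ strands. Write $P_r\otimes P_r=\sum_{j=0}^r\Pi_j$, where $\Pi_j$ is the orthogonal projection onto the summand in which the bundles fuse to the color $2r-2j$. Let $y\in\TL_{2r}$ be the normalized class, at the $B$-end, of the $r$-cable of a clasp read from south to north.

\begin{lem}\label{lem:clasp}
We have
\[ (P_r\otimes P_r)\,y\,(P_r\otimes P_r)=\sum_{j=0}^r\lambda_j\Pi_j,\qquad\text{with }\lambda_j=1+O(q^{j+1}). \]
\end{lem}

\begin{proof}
Let $E_i$ be the diagram with $i$ nested caps and $i$ nested cups joining the two bundles, and with $P_r$ at each of its four ends. Put $(q)_i=(1-q)\cdots(1-q^i)$. In the normalization \eqref{eq:norm}, the full twist formula (\cite{Ma}; see \cite[Proposition 3.3]{Yu}) reads
\[ (P_r\otimes P_r)\,y\,(P_r\otimes P_r)=\sum_{i=0}^r(-\e)^i\,q^{i^2}\,\frac{(q)_r^2}{(q)_i^2\,(q)_{r-i}}\,E_i . \]
For example, $y=(1-q)-\e^3e_1$ when $r=1$.

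We have $E_i\Pi_j=0$ for $i>j$. For $i\leq j$, joining the $i$ innermost pairs of strands turns the trivalent vertex with colors $(r,r,2r-2j)$ into a multiple of the vertex with colors $(r-i,r-i,2r-2j)$. Pairing with the latter vertex identifies this multiple as a ratio of theta graphs. So $E_i\Pi_j$ is $\Pi_j$ times
\[ \frac{\theta(r,r,2r-2j)}{\theta(r-i,r-i,2r-2j)}=(-\e)^{-i}\prod_{p=0}^{i-1}\frac{(1-q^{2r-j+1-p})(1-q^{j-p})}{(1-q^{r-p})^2}. \]
Modulo $q^{j-i+1}$, the product on the right is $1$, and both $(q)_r$ and $(q)_{r-i}$ equal $(q)_\infty$. Since $i^2+j-i+1\geq j+1$, we obtain
\[ \lambda_j\equiv(q)_\infty\sum_{i=0}^{j}\frac{q^{i^2}}{(q)_i^2}\equiv(q)_\infty\sum_{i=0}^{\infty}\frac{q^{i^2}}{(q)_i^2}\pmod{q^{j+1}}. \]
The last expression equals $1$ by the Durfee square identity $\sum_{i\geq 0} q^{i^2}/(q)_i^2=1/(q)_\infty$.
\end{proof}

The estimate of Lemma~\ref{lem:clasp} is weak for small $j$. The next lemma shows that those summands carry little weight in our diagrams.

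\begin{lem}\label{lem:weight}
Let $T$ be a tangle in a disk whose preferred state joins two adjacent bundles of $r$ endpoints to each other. For these two bundles, $\Pi_j[T]=O(\e^{r-j})$.
\end{lem}

\begin{proof}
Let $h(s)$ be the number of arcs of $\nu(s)$ with both ends among the $2r$ given points. It equals $r$ for the preferred state. A change of one resolution either reconnects two different arcs, or leaves the matching alone and changes the number of circles by one. In the first case $o(s)$ is unchanged and $h(s)$ changes by at most one. So $h(s)-o(s)$ always changes by at most one, and
\[ |s|+o_0-o(s)\geq r-h(s). \]
The projection $\Pi_j$ factors through $P_{2r-2j}$, so it kills $\nu(s)$ if $h(s)>j$. Every other term of \eqref{eq:norm} is $O(\e^{r-j})$.
\end{proof}

\subsection{Independence of the outer coefficients}
Outside the two copies of $\hat b$, the diagram $D^m_{n,k}$ is the $r$-cable of $D_n$. At the $B$-end we read it from south to north, and at the $A$-end we read it as a closed braid.

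\begin{lem}\label{lem:Bend}
At the $B$-end, $[D^m_{n+1,k}]=[D^m_{n,k}]+O(\e^r)$ for all $n\geq2$.
\end{lem}

\begin{proof}
Let $W$ be the space of matchings of $10r$ points. Let $v_n\in W$ be the normalized class of the $m$-cable of $\mu\hat b(Yb)^{n-1}$. Let $u\in W$ come in the same way from the remaining part $Y\hat b\mu$ of \eqref{eq:layers2}. Apart from closed circles, both preferred states are the $r$-cable of $\mu$. Therefore
\[ [D^m_{n,k}]=(1+q)^{5r}(v_n,u), \]
where $u=O(1)$ does not depend on $n$. It suffices to show that $v_{n+1}=v_n+O(\e^r)$.

Regard the normalized $r$-cables of $b$ and $Y$ as operators on $W$, so that $v_{n+1}=bYv_n$. Both are $O(1)$, since they take matchings to normalized classes of tangles. The braid $b$ acts separately on the four groups of bundles
\[ \{2,3\},\qquad\{4,5,6\},\qquad\{7,8\},\qquad\{9,10,1\}, \]
by $x_2$, $x_5x_4$, $x_7$ and $x_9x_{10}$. By Lemma~\ref{lem:block}, $b=P+O(\e^r)$, where $P$ is the product of the Jones--Wenzl projectors on these four groups. Since $n\geq2$, the tangle defining $v_n$ ends with $b$. Hence $Pv_n=v_n+O(\e^r)$.

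Let $P'$ be the product of the projectors $P_r$ on the ten bundles, so that $PP'=P'P=P$. Then
\begin{equation}\label{eq:step}
v_{n+1}=P\,(P'YP')\,v_n+O(\e^r).
\end{equation}
The four clasps act on disjoint pairs of bundles. So $P'YP'$ is the product of the bounded operators $P'y_iP'$ for $i=1,3,6,8$. For each such $i$, the matching $\mu$ joins bundles $i$ and $i+1$. Lemmas~\ref{lem:clasp} and~\ref{lem:weight} therefore give
\[ (P'y_iP'-P')\,v_n=P'\sum_{j=0}^r(\lambda_j-1)\Pi_jv_n=\sum_{j=0}^rO(\e^{2j+2}\,\e^{r-j})=O(\e^r). \]
Applying this four times in \eqref{eq:step}, we get $v_{n+1}=Pv_n+O(\e^r)=v_n+O(\e^r)$.
\end{proof}

\begin{lem}\label{lem:Aend}
At the $A$-end, $[D^m_{n+1,k}]=[D^m_{n,k}]+O(\e^r)$ for all $n\geq10$.
\end{lem}

\begin{proof}
For $x\in\TL_w$, let $\tr x$ be $(-\e)^w$ times the bracket of the closure of $x$. Identifying $\TL_w$ with the space of matchings of $2w$ points, we have $\tr x=(1+q)^w(1,x\cdot1)$. Hence $x=O(\e^a)$ implies $\tr x=O(\e^a)$.

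The diagram $D^m_{n,k}$ is a closed positive braid on $\ell$ bundles of $r$ strands. We keep the names $C_j$ for the normalized classes of its columns, so that $[D^m_{n,k}]=\tr(C_1\cdots C_{10})$. A factor in row $i$ involves only bundles $i$ and $i+1$, and it has norm at most $1$.

Rows $3,\dots,\ell-3$ are not affected by the twisting. Each of them contributes exactly one block crossing to $C_4C_5$. By Lemma~\ref{lem:block},
\[ C_4C_5=C_4'\,P\,C_5'+O(\e^r). \]
Here $P$ now denotes the Jones--Wenzl projector on bundles $3,\dots,\ell-2$, and $C_4'$, $C_5'$ consist of the factors in the other rows. Thus
\[ [D^m_{n,k}]=\tr\big(P\,C_5'\,C_6C_7C_8C_9C_{10}C_1C_2C_3\,C_4'\big)+O(\e^r). \]

For $s=1,\dots,8$ in turn, consider the $s$-th column after $C_5'$ and its factors in rows $3+s,\dots,\ell-3-s$. The factors that remain from earlier columns lie in rows at most $s+1$ or at least $\ell-s-1$, so they commute with these. Hence $P$ absorbs them. What is left after the eighth step is a braid on the first $11$ bundles and a braid on the last $11$ bundles. These two braids do not depend on $n$, and they are disjoint because $\ell\geq23$.

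The $p=(\ell-22)r$ middle strands now leave $P$ and return to it without meeting any crossing. Lift these arcs over the northern part of the diagram, and shrink them until they run along the northern edge of $P$. This regular isotopy creates a braid on one side of $P$ and its inverse on the other, and $P$ absorbs both. Closing $p$ outer strands of $P=P_{18r+p}$ gives $P_{18r}$ times $\Delta_{18r+p}/\Delta_{18r}$. Therefore
\[ [D^m_{n,k}]=(-\e)^p\,\frac{\Delta_{18r+p}}{\Delta_{18r}}\;\tr x+O(\e^r)=\frac{1-q^{18r+p+1}}{1-q^{18r+1}}\;\tr x+O(\e^r), \]
where $x\in\TL_{22r}$ has norm at most $1$ and does not depend on $n$. The last fraction is $1+O(\e^r)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeffs}]
Fix one of the two ends. By Lemmas~\ref{lem:Bend} and~\ref{lem:Aend}, the coefficient of $q^j$ in $[D^m_{n,k}]$ does not depend on $n\geq10$ when $j<r/2$.

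The polynomial $S_m(z)-z^m$ has degree at most $m-2$, and it vanishes for $m=1$. Let $m\geq2$, and let $c\geq k$ be the number of crossings of $D_{n,k}$. By \eqref{eq:extreme}, the extreme $A$-degrees of the lower cables fall short of those of the $m$-cable by at least $(4m-4)c\geq2r$. So the lower cables do not affect the coefficients with $j<r/2$.

Up to a signed power of $A$, dividing by $\Delta_m$ in \eqref{eq:jones} means dividing by $1+q+\dots+q^m$. This preserves agreement of the lowest coefficients in $q$. Finally, the sign of the extreme coefficient of $J^{m+1}_{K_{n,k}}$ is $(-1)^{m(c+v+1)}$, where $v$ is $v_A$ or $v_B$. By Proposition~\ref{prop:knots}, this sign does not depend on $n$.
\end{proof}

\section{Guts and volume bounds}

We now show that every clasp contributes to the volume. We use two known results.
\begin{itemize}
\item (Futer and Purcell \cite[Theorem 1.4]{FP}.) A link is hyperbolic if it has a prime, twist-reduced diagram with at least two twist regions and at least six crossings in each twist region.
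\item (Agol, Storm and Thurston \cite[Theorem 9.1]{AST}.) Let $F$ be an essential surface, not necessarily connected, in a finite volume hyperbolic $3$-manifold $M$. Then $\vol(M)\geq-v_8\,\chi(\guts(M\backslash\!\backslash F))$.
\end{itemize}
Here $M\backslash\!\backslash F$ is $M$ cut along $F$. Its guts are the pieces of its annulus JSJ decomposition \cite{JS,Jo} that are neither $I$-bundles nor Seifert fibered.

\begin{thm}\label{thm:volume}
For all $n\geq2$ and $k\geq1$, the knot $K_{n,k}$ is hyperbolic and
\[ \vol(S^3\setminus K_{n,k})\geq4v_8\,n. \]
\end{thm}

Let $M$ be the exterior of $K_{n,k}$. In the form \eqref{eq:layers2} of the diagram, choose a circle of latitude just south of each copy of $Y$, and one more just north of the last copy. Extend these circles to $n+1$ disjoint spheres transverse to the projection sphere. They meet $M$ in a surface $F$, each of whose components is a sphere with $10k$ holes.

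The surface $F$ cuts $M$ into two \emph{caps}, which are the exteriors of $\mu\hat b$ and $\hat b\mu$, and $n$ \emph{slabs}. The \emph{horizontal boundary} of a piece is the part of its boundary that comes from $F$. The rest consists of \emph{tubes} around arcs of the knot. By an \emph{annulus} in a piece we mean an incompressible annulus whose boundary lies in the horizontal boundary and which is not parallel into the horizontal boundary.

\begin{lem}\label{lem:caps}
Each cap is hyperbolic with totally geodesic horizontal boundary. In particular, it is atoroidal, its horizontal boundary is incompressible, and each annulus in it is parallel to a tube.
\end{lem}

\begin{proof}
Double the southern cap along its horizontal boundary. The result is the exterior of a link $L$, whose diagram is that of $\mu\hat b$ together with its reflection. It is enough to show that $L$ is hyperbolic, because the fixed surface of the reflection is then totally geodesic by Mostow--Prasad rigidity. We check the hypotheses of Futer and Purcell.

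Start with the uncabled, untwisted tangle $\mu b$. Its projection has ten regions $g_1,\dots,g_{10}$ that meet the boundary, with $g_j$ between lines $j$ and $j+1$. It has two interior regions $f$ and $h$. The regions around the six crossings are as follows.
\[
\begin{array}{c|cccccc}
&x_5&x_7&x_9&x_2&x_4&x_{10}\\ \hline
\text{south}&f&f&f&h&h&h\\
\text{west}&h&g_6&g_8&g_1&g_3&g_9\\
\text{north}&g_5&g_7&g_9&g_2&g_4&g_{10}\\
\text{east}&g_6&g_8&h&g_3&g_5&g_1
\end{array}
\]
In the double, each $g_j$ merges with its mirror image. The cell decomposition dual to the doubled projection has twelve embedded squares, namely these six and their reflections. Mark the south--north diagonal in each square. From the table we read off three facts.
\begin{enumerate}
\item[(a)] The $1$-skeleton has no loops and no multiple edges.
\item[(b)] No two marked diagonals have the same pair of endpoints.
\item[(c)] Every west or east corner has valence at least three.
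\end{enumerate}

Cabling subdivides each square into $k^2$ small squares, and (a) persists. We claim that (b) also persists for $k\geq2$. A small marked diagonal with an endpoint inside a large square is determined by its endpoints. The other small marked diagonals cut off a west or east corner of a large square, and they end at interior points of the two edges at that corner. By (c), no other large square contains both edges. This proves the claim.

The diagram of $L$ is obtained by replacing each crossing with a west--east row of six or seven crossings. By (a), no two regions share two edges, so this diagram is prime. Now take a simple closed curve that meets the diagram only by passing through two crossings. It cannot pass through a crossing from west to east. If it did, the two crossings would be the corners of a bigon, and the regions beyond them would have to coincide, which is impossible in a row of six or more crossings. So the curve passes through the south and north regions of both crossings. By (b) the two crossings lie in the same row, and the curve encloses the bigons between them. Thus the diagram is twist-reduced, and $L$ is hyperbolic.

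Shifting the labels by $5$ preserves $\mu$ and exchanges $x_5x_7x_9$ with $x_{10}x_2x_4$. So the same table, reflected, applies to the northern cap.
\end{proof}

On each of the $n+1$ spheres, fix ten disjoint disks, each containing the $k$ points of one bundle. Call an essential simple closed curve on $F$ \emph{thin} if it can be isotoped into one of these disks. Meridians are thin.

\begin{lem}\label{lem:slabs}
Each slab $Z$ is irreducible and atoroidal, its horizontal boundary is incompressible, and $\chi(\guts(Z))=-4$. Each annulus in $Z$ is of one of two types.
\begin{enumerate}
\item Both of its boundary curves are thin, and it follows an arc of the uncabled tangle from one end to the other.
\item Neither boundary curve is thin, and it runs from the bottom of $Z$ to the top.
\end{enumerate}
An annulus with a meridional boundary curve is parallel to a tube.
\end{lem}

\begin{proof}
The cable of $b$ is a braid that carries bundles to bundles. So we may assume that $Z$ is the exterior of the cable of $Y$ in $S^2\times I$. Each of the four clasps lies in a cylinder $D^2\times I$. Let $Q$ be this cylinder minus neighborhoods of the two arcs of the clasp, chosen large enough to contain the two bundles. Then $Z$ is the union of the following pieces, glued along annuli:
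\begin{itemize}
\item four copies of $Q$;
\item one product $G\times I$, where $G$ is a sphere with four disks and $2k$ holes removed;
\item eight products $G'\times I$, one along each arc of each clasp, where $G'$ is a disk with $k$ holes. These are just collars if $k=1$.
\end{itemize}

The double of $Q$ along its two horizontal pairs of pants is the exterior of the Bing double of the core of a solid torus. This is the exterior of the Borromean rings. Hence $Q$ is hyperbolic with totally geodesic horizontal boundary, and $\chi(Q)=-1$.

The products are glued only to copies of $Q$, along annuli that are essential on both sides (ignoring the collars when $k=1$). So this is the annulus JSJ decomposition of $Z$. It follows that $Z$ is irreducible and atoroidal, that its horizontal boundary is incompressible, and that its guts are the four copies of $Q$. It also follows that every annulus is isotopic to a vertical annulus $\gamma\times I$ in one of the products.

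A vertical annulus in $G'\times I$ has type (1). A vertical annulus in $G\times I$ has type (1) if $\gamma$ can be isotoped into the disk of bundle $5$ or bundle $10$, and it has type (2) otherwise. If one end of a vertical annulus is a meridian, then $\gamma$ is parallel to a hole, and the annulus is parallel to a tube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By Lemmas~\ref{lem:caps} and~\ref{lem:slabs}, $F$ is incompressible in $M$. It has no annular components, so it is also boundary incompressible.

Let $T\subset M$ be an incompressible torus that meets $F$ in as few curves as possible. The pieces are atoroidal and contain no closed components of the knot, so $T$ does meet $F$. By minimality, $F$ cuts $T$ into a cyclic chain of annuli in the sense above. By the two lemmas, either all curves of $T\cap F$ are thin or none is.

If none is thin, then every annulus of the chain runs from the bottom of a slab to its top. The chain then moves steadily north or steadily south and cannot close up. So all the curves are thin.

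In the slabs, the chain now follows the uncabled diagram $D_n$. Since $D_n$ is a knot that passes through the caps, the chain enters a cap. There its annulus is parallel to a tube, so one curve of $T\cap F$ is a meridian. Going around the chain, we see that every annulus is parallel to a tube. Hence $T$ is parallel to $\partial M$.

Thus $M$ is atoroidal. A torus knot exterior contains no essential planar surface with meridional boundary, so $K_{n,k}$ is hyperbolic by Thurston's theorem \cite{Thu}. By Lemma~\ref{lem:slabs}, the $n$ slabs contribute $-4n$ to the Euler characteristic of the guts of $F$, and the contribution of the caps is negative. The theorem of Agol, Storm and Thurston gives $\vol(M)\geq4v_8\,n$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K_n=K_{n,2d}$. By Proposition~\ref{prop:knots}, these are adequate knots and closures of positive braids. Hyperbolicity and part (1) are Theorem~\ref{thm:volume}. Part (2) is Theorem~\ref{thm:coeffs} with $k=2d$ and $m=N-1$.
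\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $K=K_{n,1}$. An adequate diagram realizes the crossing number. So the result follows from Proposition~\ref{prop:knots}, equation \eqref{eq:beta} and Theorem~\ref{thm:volume}.
\end{proof}

\begin{rem}
For fixed $k$, the crossing number of $K_{n,k}$ is linear in $n$. The volume of a hyperbolic knot is at most a constant multiple of its crossing number. So the volumes in Theorem~\ref{thm:main} grow at the fastest possible rate, up to a constant factor.
\end{rem}

\begin{rem}
The bracket of \cite{BK} does detect the clasps. The diagram $D_{n,1}$ alternates on its Turaev surface, where $G_A$ and $G_B$ are dual graphs \cite{DFKLS}. Deleting the two edges of a clasp of $Y$ does not disconnect $G_A$. Hence the dual $2$-edge loop in $G_B$ is non-separating, and it survives the reduction used in \cite{BK}, which only removes edges that cobound disks. The reduced $B$-graph on the Turaev surface therefore has first Betti number at least $4n$. These cycles are lost when the diagram is viewed in $S^3$.
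\end{rem}

By Lemma~\ref{lem:base}, the untwisted diagrams $D_n$ have $|\beta|+|\beta'|=2$. For $k=1$ the twisting was needed only in Lemma~\ref{lem:caps}, and we have not determined whether the knots $D_n$ are hyperbolic.

\begin{que}
What is the least value of $|\beta|+|\beta'|$ taken by hyperbolic adequate knots of arbitrarily large volume? By Theorem~\ref{thm:explicit}, it is at most $14$.
\end{que}

\end{document}
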